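\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title[The Borisov--Gunnells relations for real-analytic series]{The Borisov--Gunnells relations for real-analytic Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunault has given an explicit form of the Borisov--Gunnells relations between products of holomorphic Eisenstein series. We extend his identity to every complex value of the spectral parameter and to all elliptic parameters, zero included, and we prove its analogue for Rankin--Cohen brackets. The general identity contains one new term, the Maass derivative of a theta integral. We show that such a term is unavoidable: outside the nearly holomorphic range, Eisenstein--Kronecker series which are linearly independent modulo constants are algebraically independent.
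\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be a point of the upper half-plane $\h$, and put $y=\im(\tau)$. To an integer $k\geqslant 0$ and a parameter $z=(z_1,z_2)\in(\R/\Z)^2$ we attach the completed Eisenstein--Kronecker series
\begin{equation}\label{def E}
E^{(k)}_z(s)=E^{(k)}_z(\tau,s)=-\frac{\Gamma(k+s)}{(-2\pi i)^k}\Bigl(\frac y\pi\Bigr)^s\sum_{(m,n)\neq(0,0)}\frac{e^{2\pi i(mz_2-nz_1)}}{(m\tau+n)^k|m\tau+n|^{2s}}.
\end{equation}
For $k\geqslant1$ it continues to an entire function of $s$. For $k=0$ its only poles are $s=0$ and, if $z=0$, also $s=1$ \cite[Chap.~VIII]{Wei76}. The values $E^{(k)}_z=E^{(k)}_z(0)$ with $k\geqslant1$ are the Eisenstein series studied by Brunault \cite{Bru24}. Apart from $E^{(2)}_0$ they are holomorphic in $\tau$, and they are modular for $\Gamma(N)$ when $Nz=0$.

Let $k\geqslant2$, and let $V_{k-2}\subset\C[X,Y]$ be the space of forms of degree $k-2$. For $P\in V_{k-2}$ we define $P[u,v]_s$ and $B_s(P)$ by linearity from
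\[
X^{k_1}Y^{k_2}[u,v]_s=E^{(k_1+1)}_u(s)E^{(k_2+1)}_v(s),\qquad
B_s(X^{k_1}Y^{k_2})=\frac{\Gamma(k_1+1+s)\Gamma(k_2+1+s)}{\Gamma(k+2s)}.
\]
Put $P'(X,Y)=P(-X-Y,X)$. The symbol $\cyc$ denotes the sum over the three quadruples $(P,u,v,w)$, $(P',v,w,u)$ and $(P'',w,u,v)$. In this notation, the main theorem of \cite{Bru24}, which makes explicit and generalises relations of Borisov and Gunnells \cite{BG03}, reads
\begin{equation}\label{eq Brunault}
\cyc P[u,v]_0=(-1)^{k+1}\cyc B_0(P)E^{(k)}_w\qquad(u+v+w=0,\quad u,v,w\neq0).
\end{equation}
In \cite[Section 6]{Bru24}, Brunault asks for analogues of \eqref{eq Brunault} with zero parameters, for the non-holomorphic series with integers $s\geqslant1$, and for Rankin--Cohen brackets. We answer these three questions, the second one for all complex $s$.

One more function is needed for the statement. Let $L=\sqrt{\pi/y}\,(\Z\tau+\Z)$ and $\kappa=\sqrt{\pi/y}/(-2\pi i)$. For $\lambda=\sqrt{\pi/y}\,(m\tau+n)$, write $\chi_z(\lambda)=e^{2\pi i(mz_2-nz_1)}$. For $t\in\R_+^3$ and $\lambda_1,\lambda_2,\lambda_3\in\C$, put $D=t_1t_2+t_2t_3+t_3t_1$ and
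\[
g_P=P(t_2\bar\lambda_2-t_3\bar\lambda_3,\ t_3\bar\lambda_3-t_1\bar\lambda_1)\,e^{-t_1|\lambda_1|^2-t_2|\lambda_2|^2-t_3|\lambda_3|^2}.
\]
For $\re(s)$ large, we set
\begin{equation}\label{def T}
T_P(u,v;s)=-\kappa^{k-2}\sum_{\substack{\lambda_1,\lambda_2,\lambda_3\in L\setminus\{0\}\\ \lambda_1+\lambda_2+\lambda_3=0}}\chi_u(\lambda_2)\chi_v(-\lambda_1)\int_{\R_+^3}D^{s-1}g_P\,dt.
\end{equation}
Finally, $\delta_k=\frac1{2\pi i}\frac{\partial}{\partial\tau}-\frac{k}{4\pi y}$ is the Maass raising operator.

\begin{thm}\label{thm relation}
Let $k\geqslant2$, $P\in V_{k-2}$, and let $u,v,w$ be any elements of $(\R/\Z)^2$ with $u+v+w=0$. Then $T_P(u,v;s)$ continues meromorphically to $s\in\C$, and
\begin{equation}\label{eq main}
\cyc P[u,v]_s=(-1)^{k+1}\cyc B_s(P)E^{(k)}_w(2s)+s\,\delta_{k-2}T_P(u,v;s).
\end{equation}
The last term is holomorphic at $s=0$, where the identity becomes
\begin{equation}\label{eq zero}
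\cyc P[u,v]_0=(-1)^{k+1}\cyc B_0(P)E^{(k)}_w+\cyc\one_{w=0}\,P(-1,1)E^{(k)}_v(-1).
\end{equation}
\end{thm}

When $u,v,w\neq0$, formula \eqref{eq zero} is \eqref{eq Brunault}. For $k\geqslant3$ we have $E^{(k)}_v(-1)=\delta_{k-2}E^{(k-2)}_v$. For example, $P=XY$ and $u=v=w=0$ give Ramanujan's equation $\delta_2E^{(2)}_0=(E^{(2)}_0)^2+\frac56E^{(4)}_0$. At an integer $s\geqslant1$, the factor $D^{s-1}$ is a polynomial, and the integral in \eqref{def T} is a Laurent polynomial in the $\lambda_i$ and $\bar\lambda_i$. For $s=1$ and $P=1$ it equals $|\lambda_1\lambda_2\lambda_3|^{-2}$.

The same computation applies to Rankin--Cohen brackets. We define symbols $P[u,v]^{(n)}$ by linearity from $X^{k_1}Y^{k_2}[u,v]^{(n)}=[E^{(k_1+1)}_u,E^{(k_2+1)}_v]_n$.

\begin{thm}\label{thm RC}
Let $n\geqslant1$, $d\geqslant0$, $P\in V_d$, and let $u,v,w\in(\R/\Z)^2$ satisfy $u+v+w=0$. Then
\[
\cyc\bigl((-X-Y)^nP\bigr)[u,v]^{(n)}=\cyc\one_{w=0}\,P(-1,1)\,\delta^{n+1}E^{(n+d)}_v,
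\]
where the factor $(-X-Y)^n$ is the same in the three terms.
\end{thm}

One might hope for a non-holomorphic version of \eqref{eq Brunault} involving Eisenstein series only, possibly with more factors or with several values of $s$. Our last theorem shows that there is none. We call $E^{(k)}_z(s)$ \emph{critical} if $s$ is an integer with $1-k\leqslant s\leqslant0$, and \emph{non-critical} otherwise, the poles being always excluded. Let $\M$ be the field of all meromorphic functions on $\h$. The critical series are polynomials in $1/y$ with holomorphic coefficients, so they lie in $\M(y)$.

\begin{thm}\label{thm indep}
Let $f_1,\dots,f_r$ be non-critical series \eqref{def E}, viewed as functions of $\tau$, each with its own weight $k\geqslant0$ and parameters $s\in\C$ and $z\in(\R/\Z)^2$. If $1,f_1,\dots,f_r$ are linearly independent over $\C$, then $f_1,\dots,f_r$ are algebraically independent over $\M(y)$.
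\end{thm}

Thus every polynomial relation between the series \eqref{def E} follows from relations of degree one and from relations between critical series. In particular, the last term of \eqref{eq main} cannot be replaced by Eisenstein series.

\begin{cor*}
Let $s\notin\{0,-1,-2,\dots\}$ and $P\neq0$. Suppose that $0<u_1<v_1$, $u_1+v_1<\frac12$ and $w=-u-v$. Then $\cyc P[u,v]_s$ is not an $\M(y)$-linear combination of $1$ and of series \eqref{def E}, whatever their weights and parameters.
\end{cor*}

The proof of \eqref{eq Brunault} in \cite{Bru24} rests on Liouville's theorem in the elliptic variable, which is not available for general $s$. We obtain \eqref{eq main} by an integration by parts on $\R_+^3$, whose three faces give the three products. Theorem~\ref{thm indep} is proved by studying the Fourier coefficients of negative index. We use differential Galois theory when $s\notin\Z$, and the denominators of these coefficients when $s\in\Z$.

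We now describe the closest earlier work. Khuri-Makdisi and Raji \cite[Theorem 2.8]{KR17} consider Eisenstein series summed over torsion translates of the lattice. They prove, for every $s$, that the corresponding three-term sum is orthogonal to the holomorphic cusp forms. Theorem~\ref{thm relation} computes the three-term sum itself, and needs no torsion assumption. For the translated series at $s=0$, Pa\c{s}ol \cite{Pas} gives identities that allow zero parameters. Formula \eqref{eq zero} is their counterpart for the series \eqref{def E}, and can also be viewed as a confluent case of Fay's identity, so we regard it as essentially known. The link between products of Kronecker functions, Rankin--Cohen brackets and period relations, which lies behind Theorem~\ref{thm RC}, is due to Zagier \cite{Zag91} in level one; see also \cite{CPZ19}.

The idea of applying Stokes' formula to a theta kernel on an ideal triangle comes from the theory of Eisenstein cocycles \cite{BCG23}. Branchereau \cite[Theorem 1.6]{Bra26} uses it to prove the weight $2$ relation on $\Gamma_1(N)$. Lattice sums and integrals like \eqref{def T} are familiar from two-loop modular graph functions, see for instance \cite{DGW25}. For $z=0$ and integral $s$, Theorem~\ref{thm indep} is closely related to the independence results for iterated Eisenstein integrals in \cite{Mat17,Bro20}. We know of no earlier result of this kind for non-integral $s$, or for fixed parameters of infinite order. Lemma~\ref{lem Galois} below adapts the method of Kolchin \cite{Kol68} for Bessel functions.

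\subsection{Notations and conventions.}
We put $e(x)=e^{2\pi ix}$, $\eta=4\pi y$ and $q^t=e(t\tau)$, and we let $\bar q^t$ be the complex conjugate of $q^t$. The Pochhammer symbol is $(s)_k=s(s+1)\cdots(s+k-1)$. Derivatives with respect to $\tau$ are taken with the parameters in $(\R/\Z)^2$ fixed. We omit the index of $\delta$ when the weight is clear, and write $\delta^j$ for the iterates. For $f,g$ of weights $a,b$, we set
\[
[f,g]_n=\sum_{j=0}^n(-1)^j\binom{a+n-1}{n-j}\binom{b+n-1}{j}\delta^jf\,\delta^{n-j}g.
\]
For holomorphic $f$ and $g$ this is the usual, holomorphic, Rankin--Cohen bracket \cite[Section 5.2]{Zag08}.

\section{Eisenstein series with a spectral parameter}

In terms of the lattice $L$, the definition \eqref{def E} reads
\begin{equation}\label{eq E lattice}
E^{(k)}_z(s)=-\kappa^k\,\Gamma(k+s)\sum_{\lambda\in L\setminus\{0\}}\frac{\chi_z(\lambda)}{\lambda^k|\lambda|^{2s}}.
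\end{equation}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, a change of summation variables gives
\begin{equation}\label{eq modular}
E^{(k)}_z(\gamma\tau,s)=(c\tau+d)^kE^{(k)}_{z\gamma}(\tau,s).
\end{equation}
On lattice sums, the raising operator acts through $R=\sum_i\bar\lambda_i\,\partial/\partial\lambda_i$.

\begin{lem}\label{lem delta}
Let $\phi$ be a smooth function on $(\C^\times)^r$ with $\phi(\zeta\lambda)=\zeta^{-k}\phi(\lambda)$ for $|\zeta|=1$. Evaluate it at $\lambda_i=\sqrt{\pi/y}\,(m_i\tau+n_i)$, with $m_i,n_i$ fixed. Then $\delta_k(\kappa^k\phi)=-\kappa^{k+2}R\phi$. In particular,
\begin{equation}\label{eq delta E}
\delta_kE^{(k)}_z(s)=E^{(k+2)}_z(s-1).
\end{equation}
\end{lem}

\begin{proof}
The operator $4iy\,\partial/\partial\tau$ sends $\lambda_i$, $\bar\lambda_i$, $\kappa$ to $\lambda_i-2\bar\lambda_i$, $-\bar\lambda_i$, $-\kappa$ respectively. By the homogeneity of $\phi$, it sends $\kappa^k\phi$ to $-2\kappa^k(k\phi+R\phi)$. Hence $\delta_k(\kappa^k\phi)=\kappa^kR\phi/(4\pi y)$, and $\kappa^2=-1/(4\pi y)$. Formula \eqref{eq delta E} follows from \eqref{eq E lattice} and analytic continuation.
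\end{proof}

To state the Fourier expansion, let $U_{\alpha,\beta}(x)=x^{-\beta}U(-\beta,\alpha-\beta+1,x)$, where $U$ is Tricomi's confluent hypergeometric function. This function is entire and symmetric in $\alpha,\beta$, and $U_{\alpha,\beta}'=\alpha\beta x^{-2}U_{\alpha-1,\beta-1}$. As $x\to+\infty$, it has the asymptotic expansion
\[
\hat U_{\alpha,\beta}(x)=\sum_{j\geqslant0}\frac{(-\alpha)_j(-\beta)_j}{j!}(-x)^{-j}.
\]
If $\alpha$ or $\beta$ is a non-negative integer, this series terminates and equals $U_{\alpha,\beta}$. Otherwise it diverges.

\begin{lem}\label{lem Fourier}
Put $\alpha=s-1$ and $\beta=-k-s$. For real $t\neq0$, let $\epsilon(t)=1$ if $t>0$ and $\epsilon(t)=(s)_k$ if $t<0$, and let
\begin{equation}\label{def sigma}
\sigma(t)=-\epsilon(t)\sum_{\substack{m\in\Z,\ \nu\in z_1+\Z\\ m\nu=t}}\operatorname{sgn}(m)^ke(mz_2)\,|\nu|^\alpha|m|^\beta.
\end{equation}
Then
\[
E^{(k)}_z(s)=a_0(\eta)+\sum_{t>0}t^k\sigma(t)U_{\alpha+k,\beta+k}(t\eta)\,q^t+\eta^{-k}\sum_{t>0}\sigma(-t)U_{\alpha,\beta}(t\eta)\,\bar q^t.
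\]
Here $a_0$ is a linear combination of $\eta^s$ and $\eta^{1-k-s}$, or of $\eta^s$ and $\eta^s\log\eta$ if $k+2s=1$.
\end{lem}

This is the classical expansion. It results from Poisson summation over $n$ in \eqref{def E}, the Fourier transform of $(x+iy)^{-k}|x+iy|^{-2s}$ being computed in \cite[Section 7.2]{Miy89}. Both $\sigma(t)$ and the number of points of its support in $[-|t|,|t|]$ grow at most polynomially in $|t|$.

A series is critical exactly when $(s)_k=0$. In that case $\beta+k=-s$ is a non-negative integer, and Lemma~\ref{lem Fourier} shows that the series is a polynomial in $1/y$ with holomorphic coefficients. No logarithm occurs when $k+2s=1$, since the series is then $\delta^{-s}E^{(1)}_z$.

\section{A differential relation for the theta kernel}

In this section $\re(s)$ is large. Put $\Delta(\lambda,\mu)=\lambda\bar\mu-\bar\lambda\mu$, and for $\lambda,\mu\neq0$ let
\[
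F_P(\lambda,\mu)=\bar\lambda\bar\mu\int_0^\infty\!\!\int_0^\infty(tt')^sP(t\bar\lambda,t'\bar\mu)\,e^{-t|\lambda|^2-t'|\mu|^2}dt\,dt'.
\]
For $P=X^{k_1}Y^{k_2}$ we have
\begin{equation}\label{eq F}
F_P(\lambda,\mu)=\frac{\Gamma(k_1+1+s)\,\Gamma(k_2+1+s)}{\lambda^{k_1+1}\mu^{k_2+1}|\lambda\mu|^{2s}}.
\end{equation}
In order to treat products and brackets together, we fix an integer $n\geqslant0$ and define
\[
S_n(P;u,v)=\kappa^k\sum_{\lambda,\mu\in L\setminus\{0\}}\Delta(\lambda,\mu)^n\chi_u(\lambda)\chi_v(\mu)F_P(\lambda,\mu).
\]
Thus $S_0(P;u,v)=P[u,v]_s$. More generally, let $a,b\geqslant1$. Expanding $\Delta^n$ and using \eqref{eq E lattice}, \eqref{eq delta E} and \eqref{eq F}, we get
\begin{multline}\label{eq Sn}
S_n(X^{a+n-1}Y^{b+n-1};u,v)\\
=\sum_{j=0}^n(-1)^j\binom nj(a+j+s)_{n-j}(b+n-j+s)_j\,\delta^jE^{(a)}_u(s)\,\delta^{n-j}E^{(b)}_v(s).
\end{multline}
This is an entire function of $s$, whose value at $0$ is $n!\,[E^{(a)}_u,E^{(b)}_v]_n$.

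For $\lambda_1+\lambda_2+\lambda_3=0$, we abbreviate $\chi=\chi_u(\lambda_2)\chi_v(-\lambda_1)$ and $\Delta=\Delta(\lambda_2,-\lambda_1)$. The quantities $\chi$, $\Delta$, $D$ and $g_P$ are all invariant under the substitution
\begin{equation}\label{eq cyclic}
(P,u,v,w)\mapsto(P',v,w,u),\qquad(\lambda_i,t_i)\mapsto(\lambda_{i+1},t_{i+1})\quad(i\in\Z/3\Z).
\end{equation}
Let $T_n(s)$ be the series \eqref{def T} with an additional factor $\Delta^n$ in each term. If $\Lambda=\max|\lambda_i|$, then at least two of the $|\lambda_i|$ are $\geqslant\Lambda/2$. Rescaling each $t_i$ by $|\lambda_i|^{-2}$ therefore shows that the general term is $O(\Lambda^{C-2\re(s)})$, with $C$ independent of $s$. The same holds for its derivatives in $\tau$. So the series converges absolutely and can be differentiated termwise.

\begin{lem}\label{lem Stokes}
If $\lambda_1+\lambda_2+\lambda_3=0$ and no $\lambda_i$ is zero, then
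\[
F_P(\lambda_2,-\lambda_1)+F_{P'}(\lambda_3,-\lambda_2)+F_{P''}(\lambda_1,-\lambda_3)=s\,R\int_{\R_+^3}D^{s-1}g_P\,dt.
\]
\end{lem}

\begin{proof}
Consider the constant vector field
\[
\nabla=\bar\lambda_2\bar\lambda_3\frac\partial{\partial t_1}+\bar\lambda_3\bar\lambda_1\frac\partial{\partial t_2}+\bar\lambda_1\bar\lambda_2\frac\partial{\partial t_3}.
\]
It sends each $t_i\bar\lambda_i$ to $\bar\lambda_1\bar\lambda_2\bar\lambda_3$. Hence it kills the two arguments of $P$ in $g_P$, and it kills $\sum t_i|\lambda_i|^2$ because $\sum\lambda_i=0$. So $\nabla g_P=0$. On the other hand,
\[
\nabla D=\sum_it_i\bar\lambda_i(\bar\lambda_{i+1}+\bar\lambda_{i+2})=-\sum_it_i\bar\lambda_i^2,\qquad Rg_P=-\Bigl(\sum_it_i\bar\lambda_i^2\Bigr)g_P.
\]
It follows that $\nabla(D^sg_P)=sD^{s-1}Rg_P$. We integrate this over $\R_+^3$. The derivative in $t_3$ contributes
\[
-\bar\lambda_1\bar\lambda_2\int_0^\infty\!\!\int_0^\infty(D^sg_P)\big|_{t_3=0}\,dt_1dt_2=F_P(\lambda_2,-\lambda_1),
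\]
and the other two contributions are obtained from \eqref{eq cyclic}.
\end{proof}

\begin{lem}\label{lem large s}
For $\re(s)$ large, we have
\[
\cyc S_n(P;u,v)=\one_{n=0}\,(-1)^{k+1}\cyc B_s(P)E^{(k)}_w(2s)+s\,\delta_{k-2}T_n(s).
\]
\end{lem}

\begin{proof}
In $S_n(P;u,v)$, write $(\lambda,\mu)=(\lambda_2,-\lambda_1)$ and $\lambda_3=\mu-\lambda$. Index the other two sums according to \eqref{eq cyclic}. We have $R\Delta=0$, so by Lemmas~\ref{lem delta} and~\ref{lem Stokes} the terms with no $\lambda_i$ equal to zero add up to $s\,\delta_{k-2}T_n(s)$.

The remaining terms of $S_n(P;u,v)$ are those with $\lambda=\mu$. They vanish if $n\geqslant1$. If $n=0$, then \eqref{eq F} gives $F_P(\lambda,\lambda)=B_s(P)\Gamma(k+2s)\lambda^{-k}|\lambda|^{-4s}$. Their sum is then $-B_s(P)E^{(k)}_{-w}(2s)=(-1)^{k+1}B_s(P)E^{(k)}_w(2s)$.
\end{proof}

\section{Determining the form of the relations at \texorpdfstring{$s=0$}{s=0}}

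Define polynomials $p_j$ by
\[
P\bigl((1-x)Z-1,\ xZ+1\bigr)=\sum_{j\geqslant0}p_j(x)Z^j.
\]

\begin{lem}\label{lem continuation}
The function $T_n(s)$ continues meromorphically to $\C$, smoothly in $\tau$. At $s=0$, the function $\delta_{k-2}T_n(s)$ has at most a simple pole, with residue
\[
n!\cyc\one_{w=0}\Bigl(\int_0^1p_n(x)\,dx\Bigr)E^{(k)}_v(-n-1).
\]
\end{lem}

\begin{proof}
Put $\ell=k-2$. We cut $\R_+^3$ into three cones according to the largest coordinate. By \eqref{eq cyclic}, it is enough to treat the cone $t_3\geqslant t_1,t_2$, and to show that it contributes the first term of the cyclic sum. On this cone we write the sum in \eqref{def T} as the sum over all triples with $\lambda_3\neq0$, minus the terms with $\lambda_1=0$ or $\lambda_2=0$.

The subtracted terms vanish unless $n=0$. In that case, we put $t=t_3(x_1,x_2,1)$ and integrate over $t_3$. The terms with $\lambda_2=0$ give
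\[
E^{(\ell)}_v(2s+1)\int_{[0,1]^2}(x_1+x_2+x_1x_2)^{s-1}\frac{P(-1,1+x_1)}{(1+x_1)^{2s+\ell+1}}\,dx_1dx_2.
\]
The integral is holomorphic for $\re(s)>-1$. It continues meromorphically to $\C$, as one sees by putting $(x_1,x_2)=r(\theta,1-\theta)$ near the origin and expanding in $r$. Moreover $\delta E^{(\ell)}_v(2s+1)=E^{(k)}_v(2s)$ is entire. So these terms do not contribute to the residue. The terms with $\lambda_1=0$ are treated in the same way.

For the full sum over $\lambda_3\neq0$, we use the coordinates
\[
a=t_1+t_2,\qquad x=t_1/a,\qquad b=t_3+x(1-x)a.
\]
Then $D=ab$ and $dt=a\,da\,db\,dx$. The cone is given by $0\leqslant x\leqslant1$ and $b\geqslant h(x)a$, where $h(x)=x(1-x)+\max(x,1-x)\geqslant\frac34$. Put $\nu=\lambda_3$ and $\rho=\lambda_2+x\nu$. We have $\chi=\chi_{-w}(\lambda_2)\chi_v(\nu)$, and $\Delta^ng_P$ equals
\[
\phi(\rho)=(\rho\bar\nu-\bar\rho\nu)^nP\bigl((1-x)a\bar\rho-b\bar\nu,\ xa\bar\rho+b\bar\nu\bigr)e^{-a|\rho|^2-b|\nu|^2}.
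\]
The lattice $L$ has covolume $\pi$ and is self-dual for the pairing $e^{\Delta(\lambda,\mu)}$. Let $L_w$ be the coset $\sqrt{\pi/y}\,(w_1\tau+w_2)+L$. Poisson summation gives
\[
\sum_{\lambda_2\in L}\chi_{-w}(\lambda_2)\phi(\lambda_2+x\nu)=\sum_{\omega\in L_w}e^{x\Delta(\nu,\omega)}\hat\phi(\omega),\qquad
\hat\phi(\omega)=\frac1\pi\int_\C\phi(\rho)e^{-\Delta(\rho,\omega)}d\rho.
\]
Here $\hat\phi(\omega)$ is $e^{-|\omega|^2/a-b|\nu|^2}$ times a polynomial in $x,a^{\pm1},b,\nu,\bar\nu,\omega,\bar\omega$. The sum over $\nu\neq0$ and $\omega\neq0$ is therefore bounded by $e^{-\varepsilon(1/a+b)}$ times a polynomial in $a^{\pm1},b^{\pm1}$, for some $\varepsilon>0$. This bound is locally uniform in $\tau$, and holds also for the derivatives in $\tau$. Since $b\geqslant\frac34a$, we have $a+1/b\leqslant\frac43(1/a+b)$. So the decay is exponential in all directions, and these terms contribute an entire function of $s$.

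The term $\omega=0$ is present only when $w=0$. The integral $\frac1\pi\int\rho^i\bar\rho^je^{-a|\rho|^2}d\rho$ equals $i!\,a^{-i-1}$ if $i=j$, and is zero otherwise. Hence
\[
\hat\phi(0)=\sum_{0\leqslant m\leqslant n/2}(-1)^m\frac{n!}{m!}\,p_{n-2m}(x)\,a^{-m-1}b^{\ell-n+2m}\,\bar\nu^\ell|\nu|^{2m}e^{-b|\nu|^2}.
\]
We multiply by $a^sb^{s-1}$, integrate over $0<a\leqslant b/h(x)$ and then over $b$, and sum over $\nu$. The contribution to $T_n(s)$ is
\[
E^{(\ell)}_v(2s-n)\sum_{0\leqslant m\leqslant n/2}(-1)^m\frac{n!}{m!}\,\frac{(2s+\ell-n)_m}{s-m}\int_0^1p_{n-2m}(x)h(x)^{m-s}dx,
\]
which is meromorphic. The operator $\delta$ turns the first factor into the entire function $E^{(k)}_v(2s-n-1)$. Only the term $m=0$ then has a pole at $s=0$, and its residue is the stated one.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm relation} and~\ref{thm RC}]
Theorem~\ref{thm relation} is the case $n=0$ of Lemmas~\ref{lem large s} and~\ref{lem continuation}, because $p_0=P(-1,1)$.

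For Theorem~\ref{thm RC}, we apply these lemmas to $(XY)^n(-X-Y)^nP$, so that $k=3n+d+2$. The factor $XY(-X-Y)$ is invariant under $P\mapsto P'$, and the polynomial $p_n$ is now the constant $P(-1,1)$. We evaluate at $s=0$ using \eqref{eq Sn}, divide by $n!$, and note that $E^{(k)}_v(-n-1)=\delta^{n+1}E^{(n+d)}_v$ by \eqref{eq delta E}.
\end{proof}

\section{Linear relations between the Fourier coefficients}\label{sec:linear}

We turn to Theorem~\ref{thm indep}. Let $f_1,\dots,f_r$ be non-critical series, and let $k_j,s_j,\alpha_j,\beta_j,\epsilon_j,\sigma_j$ be the data attached to $f_j$ in Lemma~\ref{lem Fourier}. We assume in this section that
\begin{equation}\label{eq hyp}
\text{each parameter $z$ is torsion or satisfies $z_1\notin\Q/\Z$.}
\end{equation}

Let $N$ kill all the torsion parameters. If $f_j$ has a torsion parameter, then $\sigma_j$ is supported on $\frac1N\Z$. Let $t>0$ lie in $\frac1N\Z$, and let $p$ be a prime not dividing the integer $Nt$. If $m\nu=-pt$ in \eqref{def sigma}, then $p$ divides exactly one of $m$ and $N\nu$. This gives
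\begin{equation}\label{eq Hecke}
\sigma_j(-pt)=\begin{cases}(p^{\alpha_j}+p^{\beta_j})\,\sigma_j(-t)&\text{if }p\equiv1\bmod N,\\
(s_j)_{k_j}\bigl(p^{\alpha_j}+(-1)^{k_j}p^{\beta_j}\bigr)\sigma_j(t)&\text{if }p\equiv-1\bmod N.\end{cases}
\end{equation}
Both factors depend only on the unordered pair $\{\alpha_j,\beta_j\}$, since $\alpha+\beta=-1-k$ and $(1-k-s)_k=(-1)^k(s)_k$. We call this unordered pair the \emph{type} of $f_j$.

If $f_j$ has a parameter of infinite order, its type is defined to be the ordered pair $(\alpha_j,\beta_j)$. In this case $\sigma_j$ is supported on irrational numbers of the form $t=az_1+a'$ with $a,a'\in\Q$, where we have lifted $z_1$ to $\R$. The sum \eqref{def sigma} has one term, with $m=a$, if $a$ and $a'/a$ are integers, and is empty otherwise. Given an irrational $t$, let $M\geqslant1$ be a multiple of the numerators and denominators of the numbers $a$ arising from the various $j$. Then, for every $j$ with a parameter of infinite order:
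\begin{enumerate}
\item[(i)] the quotient $\sigma_j(t')/(\epsilon_j(t')|t'|^{\alpha_j})$ is constant for $t'\in t+M\Z$;
\item[(ii)] there is $\zeta_j$ of modulus $1$ such that $\sigma_j(pt)=p^{\beta_j}\zeta_j^{p-1}\sigma_j(t)$ for all positive integers $p\equiv1\bmod M$.
\end{enumerate}

We will use three elementary facts.

(A) If a finite sum $\sum c_\gamma x^\gamma$, with distinct $\gamma\in\C$, vanishes along a sequence $x_n\to+\infty$ with $x_{n+1}/x_n\to1$, then all $c_\gamma$ are zero. Indeed, the terms with largest $\re(\gamma)$ give a trigonometric sum in $\log x$. It tends to $0$ by uniform continuity, hence vanishes by almost periodicity. This applies to arithmetic progressions and, by the prime number theorem, to the primes in an invertible class modulo $N$.

(B) A finitely generated subring $A$ of $\C$ maps onto $\F_l$ for some prime $l$, and only finitely many primes are invertible in $A$. Indeed, by the Nullstellensatz, $A$ maps to a ring $\mathcal O[1/d]$, where $\mathcal O$ is the ring of integers of a number field, and $\mathcal O$ has infinitely many primes of degree one.

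(C) Suppose that a Laurent polynomial takes values in a finitely generated ring, either at infinitely many primes, or at all the points $t+Mn$ with $n\geqslant0$, where $t>0$. Then it is a polynomial. Otherwise, enlarge the ring so that it contains the coefficients, the inverse of the most polar one, and in the second case $t$ and $1/M$. All the evaluation points are then units, which contradicts (B).

\begin{lem}\label{lem linear}
Let $c_1,\dots,c_r\in\C$ and $\sigma=\sum c_j\sigma_j$.
\begin{enumerate}
\item[(a)] If $\sigma(t)=0$ for all $t<0$, then $\sum c_jf_j$ is constant.
\item[(b)] If all the $s_j$ are integers, and the numbers $\sigma(t)$ with $t<0$ lie in a finitely generated ring, then these numbers are all zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma_\theta$ and $f_\theta$ be the parts of $\sum c_j\sigma_j$ and $\sum c_jf_j$ of type $\theta$. The two kinds of parameters can be treated separately, since the supports are disjoint. For $t<0$ in $\frac1N\Z$ and distinct large primes $p,p'\equiv1\bmod N$, formula \eqref{eq Hecke} gives
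\begin{equation}\label{eq two primes}
\sigma(pp't)=\sum_{\theta=\{\alpha,\beta\}}(p^\alpha+p^\beta)(p'^\alpha+p'^\beta)\,\sigma_\theta(t).
\end{equation}

(a) We first show that every $\sigma_\theta$ is identically zero. In the torsion case, we apply (A) to \eqref{eq two primes} in each variable. For $\alpha\neq\beta$, the monomial $p^\alpha p'^\beta$ comes from a single type. So $\sigma_\theta(t)=0$ for these types, and then also for the types with $\alpha=\beta$. The second case of \eqref{eq Hecke} extends the vanishing to $t>0$. Indeed, by (A), its factor can vanish for all large $p\equiv-1$ only if $\alpha=\beta$ and $k$ is odd, and then $s=(1-k)/2$ would be critical.

For parameters of infinite order, (i) and (A) show that for each $\alpha$ the sum $\sum_\beta\sigma_{(\alpha,\beta)}$ vanishes on $t<0$. The $\beta$ in this sum differ by integers. Suppose that some $\sigma_{(\alpha,\beta)}$ is non-zero at a point $t<0$, and choose such a $\beta$ with largest real part. Let $p\equiv1\bmod M$ tend to infinity in such a way that all $\zeta_j^{p-1}$ tend to $1$. By (ii), the value of the sum at $pt$, divided by $p^\beta$, tends to $\sigma_{(\alpha,\beta)}(t)\neq0$. This is a contradiction. So each $\sigma_\theta$ vanishes for $t<0$, and then everywhere by (i).

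By Lemma~\ref{lem Fourier}, each $f_\theta$ is now a polynomial in $\log y$ and complex powers of $y$. Let $k$ be its weight. The derivatives of high order of $\tau^{-k}f_\theta(-1/\tau)$ with respect to $\re(\tau)$ therefore tend to $0$ as $\re(\tau)\to\infty$. But by \eqref{eq modular}, this function also has an almost periodic expansion as in Lemma~\ref{lem Fourier}. Hence it is independent of $\re(\tau)$. Thus $f_\theta$ is invariant in weight $k$ under the upper and lower unipotent subgroups of $\SL_2(\R)$. These generate $\SL_2(\R)$, so $f_\theta$ is constant.

(b) For a non-critical integer $s$, exactly one of the integers $\alpha,\beta$ is negative. In the torsion case, call it $\beta$. Applying (C) to \eqref{eq two primes} in the variable $p$, we get $\sum_{\alpha\geqslant0}(p'^\alpha+p'^\beta)\sigma_{\{\alpha,\beta\}}(t)=0$ for each $\beta<0$. Letting $p'$ vary gives $\sigma_\theta(t)=0$.

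For irrational $t<0$, (i) and (C) show that the terms with $\alpha_j<0$ add up to zero. We discard them, so that all $\beta_j$ are negative. Suppose that $\sigma_\beta=\sum_{\beta_j=\beta}c_j\sigma_j$ is non-zero at some irrational $t<0$, and take $\beta$ minimal with this property. Enlarge the given ring to a finitely generated ring $A$ containing $1/M$, $1/\sigma_\beta(t)$, and all $c_j\sigma_j(t)$ and $\zeta_j^{\pm1}$. By (ii), for all positive $p\equiv1\bmod M$,
\[
\sum_{\beta_j=\beta}c_j\sigma_j(t)\zeta_j^{p-1}\equiv p^{-\beta}\sigma(pt)\equiv0\pmod{pA}.
\]
Choose a homomorphism $A\to\F_l$, and a positive multiple $p$ of $l$ with $p\equiv1\bmod M(l-1)$. The unit $\sigma_\beta(t)$ then maps to $0$ in $\F_l$, which is absurd.
\end{proof}

\section{Proof of the independence theorem}

We may assume \eqref{eq hyp}. Indeed, if $z$ has infinite order, then $z_1+nz_2$ is rational for at most one $n\in\Z$, so we can apply \eqref{eq modular} with a suitable $\gamma=\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$. The field $\M(y)=\M(\bar\tau)$ is stable under $\gamma$, so the conclusion of the theorem is unaffected.

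We check that the linear independence hypothesis is also preserved. Suppose that a non-trivial combination $\sum c_jf_j|_{k_j}\gamma$ of the transformed series is constant. Let $k$ be the smallest weight that occurs. The leading terms in $\eta$ of the negative Fourier coefficients show that the part of weight $k$ satisfies the assumption of Lemma~\ref{lem linear}(a). By the proof of that lemma, this part is a constant, invariant in weight $k$ under $\SL_2(\R)$. Applying $\gamma^{-1}$, we find that $\sum_{k_j=k}c_jf_j$ is constant, contrary to the hypothesis.

Our first task is to pass to formal series. Consider the ring
\[
\mathcal B=\C((1/\eta))[\,\log\eta,\ \eta^\gamma\ (\gamma\in\C)\,].
\]
It has a basis over $\C((1/\eta))$ formed by the $\eta^\gamma(\log\eta)^i$, with $i\geqslant0$ and $\gamma$ running through representatives of $\C/\Z$. Adjoining formal exponentials $e^{a\eta}$ with $a\in\R$ gives a domain, whose fraction field $\Omega$ is a differential field for $d/d\eta$ with constants $\C$ \cite[Section 3.2]{PS03}. Let $K=\C(\log\eta,\eta^\gamma\ (\gamma\in\C))$. For any field $\Omega'$, we write $\Omega'((Q^\R))$ for the field of formal series $\sum_{t\in\R}c_tQ^t$ with finitely many exponents below any bound. We put $\Theta=Q\,d/dQ$, $\hat U_j=\hat U_{\alpha_j,\beta_j}$ and
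\[
G_j=\sum_{t>0}\sigma_j(-t)\,\hat U_j(t\eta)\,Q^t\ \in\ \Omega((Q^\R)).
\]

\begin{lem}\label{lem formal}
If $G_1,\dots,G_r$ are algebraically independent over $K$, then $f_1,\dots,f_r$ are algebraically independent over $\M(y)$.
\end{lem}

\begin{proof}
Let $\bar\partial=-\frac1{2\pi i}\frac\partial{\partial\bar\tau}$, so that $\bar\partial q^t=0$, $\bar\partial\bar q^t=t\bar q^t$ and $\bar\partial\eta=-1$. Let $f$ be a polynomial in $\eta$ and the $\bar\partial^if_j$. Lemma~\ref{lem Fourier} gives an expansion
\[
f=\sum_{t',t\geqslant0}c_{t',t}(\eta)\,q^{t'}\bar q^t,\qquad\sum_{t',t}|c_{t',t}(\eta)|e^{-t'-t}=O(\eta^C)\quad(\eta\to+\infty),
\]
with finitely many exponents below any bound. Each $c_{t',t}$ has a unique asymptotic expansion $\hat c_{t',t}\in\mathcal B$, which may be differentiated termwise. We set $f^-=\sum_t\hat c_{0,t}Q^t$.

If the function $f$ is zero, then taking mean values in $\re(\tau)$ gives $\sum_{t'}c_{t',t'+t}(\eta)e^{-t'\eta}=0$ for each $t\geqslant0$. So $c_{0,t}$ is exponentially small, and $f^-=0$. Therefore $f\mapsto f^-$ is a well-defined ring homomorphism. It transforms $\bar\partial$ into $\Theta-d/d\eta$, and $f_j^-\in K+\eta^{-k_j}G_j$.

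Suppose now that some distinct monomials in $\eta,f_1,\dots,f_r$ are linearly dependent over $\M$. Their Wronskian with respect to $\bar\partial$ vanishes, and so does the Wronskian of their images. These images are thus linearly dependent over the constants of $\Theta-d/d\eta$ in $\operatorname{Frac}(\mathcal B)((Q^\R))$. The constants reduce to $\C$, since $e^{t\eta}\notin\operatorname{Frac}(\mathcal B)$ for $t\neq0$. So the $G_j$ are algebraically dependent over $K$.
\end{proof}

We will twice use the following remark, which is clear by considering minors.

(D) If a family of vectors of $\C[[1/\eta]]^m$ lies in a hyperplane of $\Omega^m$, then their reductions modulo $1/\eta$ lie in a hyperplane of $\C^m$.

Let $J$ be the set of indices $j$ such that $s_j\notin\Z$.

\begin{lem}\label{lem integer}
The series $G_j$ with $j\notin J$ are algebraically independent over $K$.
\end{lem}

\begin{proof}
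By (D), applied to the coefficients of a finite set of monomials, it suffices to prove that the series $H_j=\sum_{t>0}\sigma_j(-t)Q^t$ with $j\notin J$ are algebraically independent over $\C$.

Let $F\subset\C((Q^\R))$ consist of the series whose coefficients and exponents lie in some finitely generated subring of $\C$. It is stable under $\Theta$. It is a field, because inverting a series only requires inverting its first coefficient. By Lemma~\ref{lem linear}, parts (b) and (a), the $H_j$ are $\C$-linearly independent modulo $F$. By \eqref{def sigma}, we have $\Theta^iH_j\in F$ as soon as $\alpha_j+i\geqslant0$ and $\beta_j+i\geqslant0$.

The $\Theta^iH_j$ therefore span a finite-dimensional space modulo $F$. We complete the $H_j$ to a basis of it, written as a column vector $H$. Then $\Theta H-AH$ has entries in $F$ for some nilpotent complex matrix $A$. Adjoin an indeterminate $\xi$ with $\Theta\xi=1$. This creates no new constants, since $1$ has no primitive in $\C((Q^\R))$. The entries of $e^{-A\xi}H$ have their derivatives in $F(\xi)$.

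We now use Ostrowski's theorem \cite{Kol68}: in an extension of differential fields of characteristic zero without new constants, if some primitives of elements of the base field are algebraically dependent over it, then a non-trivial linear combination of them with constant coefficients lies in the base field. If the entries of $H$ were algebraically dependent, we would get a complex row vector $c\neq0$ with $ce^{-A\xi}H\in F(\xi)$. This element is a polynomial in $\xi$, so it lies in $F[\xi]$. Setting $\xi=0$ gives $cH\in F$, a contradiction.
\end{proof}

For the indices in $J$, we construct derivations which isolate a single Fourier coefficient. Let $K'\subset\Omega$ be the field generated over $K$ by the $\hat U_j(t\eta)$ with $j\in J$ and $t>0$.

\begin{lem}\label{lem Galois}
For each $t_0>0$ there is a $K$-derivation $\partial_{t_0}$ of $K'$ such that
\[
\partial_{t_0}\hat U_j(t\eta)=\one_{t=t_0}\,\hat U_j(t\eta)\qquad(j\in J,\ t>0).
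\]
\end{lem}

\begin{proof}
A derivation is determined by its values on generators, so we may restrict $t$ to a finite set $S$ containing $t_0$. For $j\in J$ and $t\in S$, and omitting the index $j$, the elements
\[
W_-=e^{-t\eta/2}\eta^{-k/2}\hat U_{\alpha,\beta}(t\eta),\qquad W_+=e^{t\eta/2}\eta^{k/2}\hat U_{\alpha+k,\beta+k}(-t\eta)
\]
of $\Omega$ form a basis of solutions of Whittaker's equation
\[
W''=\Bigl(\frac{t^2}4+\frac{kt}{2\eta}+\frac{(\alpha-\beta)^2-1}{4\eta^2}\Bigr)W.
\]
Both series $\hat U$ diverge, since $s\notin\Z$. All these solutions, their derivatives and the $e^{t\eta/2}$ generate a Picard--Vessiot extension of $K$. The Lie algebra $\mathfrak g$ of its Galois group acts on it by $K$-derivations \cite[Section 1.4]{PS03}. As the Wronskians are constant, we have
\[
\mathfrak g\subset\C^S\oplus\bigoplus_{(j,t)\in J\times S}\mathfrak{sl}_2,
\]
where $\C^S$ records the action on the exponentials. The automorphisms $e^{a\eta}\mapsto e^{ac}e^{a\eta}$ of $\Omega$, with $c\in\C$, provide an element $h\in\mathfrak g$ whose component $(j,t)$ is $\operatorname{diag}(-t/2,t/2)$.

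We claim that $\mathfrak g$ maps onto each factor $\mathfrak{sl}_2$. A proper subalgebra containing the diagonal matrices preserves $\C W$ for $W=W_-$ or $W=W_+$. In that case $W'/W$ is killed by $\mathfrak g$, hence is algebraic over $K$. It also lies in $\C((1/\eta))$. Expanding an algebraic equation in the above basis of $\mathcal B$, we see that $W'/W$ is algebraic over $\C(\eta)$. It is therefore a convergent series, and so is the corresponding $\hat U$. This contradiction proves the claim.

Let $\mathfrak s$ be the image of $\mathfrak g$ in $\bigoplus\mathfrak{sl}_2$. Its radical maps to zero in each factor, so $\mathfrak s$ is a direct sum of simple ideals. Each projection $(j,t)$ is an isomorphism on one of these ideals and vanishes on the others. On that ideal, $\operatorname{ad}h$ has eigenvalues $0,\pm t$. Projections with different values of $t$ thus correspond to different ideals. It follows that $\mathfrak s$ contains the element $h_0$ which agrees with $h$ in the components $(j,t_0)$ and is zero elsewhere. Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, we have $(0,h_0)\in[\mathfrak g,\mathfrak g]$. The derivation $-\frac2{t_0}(0,h_0)$ has the required properties.
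\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm indep}]
Suppose that the conclusion fails. By Lemma~\ref{lem formal}, there is a non-zero $\Psi\in K[X_1,\dots,X_r]$ with $\Psi(G_1,\dots,G_r)=0$. Choose it of minimal total degree, and put $\Psi_j=\frac{\partial\Psi}{\partial X_j}(G_1,\dots,G_r)$. By Lemma~\ref{lem integer}, $\Psi$ involves some $X_j$ with $j\in J$. By minimality, the vector $(\Psi_j)_{j\in J}$ is non-zero.

We apply $\partial_t$ coefficientwise to the relation. For $j\notin J$ the series $\hat U_j$ terminates, so $G_j$ has coefficients in $K$ and is killed by $\partial_t$. After division by $Q^t$, we obtain
\[
\sum_{j\in J}\Psi_j\,\sigma_j(-t)\,\hat U_j(t\eta)=0\qquad\text{for all }t>0.
\]
Fix a power of $Q$ whose coefficient in $(\Psi_j)_{j\in J}$ is non-zero. Extracting this coefficient shows that the vectors $(\sigma_j(-t)\hat U_j(t\eta))_{j\in J}$ lie in a hyperplane independent of $t$. By (D), so do the vectors $(\sigma_j(-t))_{j\in J}$. By Lemma~\ref{lem linear}(a), a non-trivial linear combination of the $f_j$ is then constant, contrary to the hypothesis.
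\end{proof}

\begin{proof}[Proof of the Corollary]
The series $E^{(i)}_z(s)$ with $1\leqslant i\leqslant k-1$ and $z\in\{u,v,w\}$ are non-critical. The first power of $\bar q$ in their expansions has exponent $u_1$, $v_1$ or $u_1+v_1$ according to $z$, and its coefficient is asymptotic to a non-zero multiple of $\eta^{-i}$. So these series are linearly independent modulo constants, and $\cyc P[u,v]_s$ is a non-zero quadratic form in them. Given finitely many other non-critical series, complete this family to a basis of the total span modulo constants. Theorem~\ref{thm indep} shows that the quadratic form cannot equal a polynomial of degree at most one in this basis with coefficients in $\M(y)$.
\end{proof}

\section{Some remaining questions}

Theorem~\ref{thm indep} concerns identities in the variable $\tau$. It does not address identities in the elliptic variables that hold at a single $\tau$, such as a point with complex multiplication. Nor does it describe the relations among the critical series.

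The proof of Lemma~\ref{lem Galois} uses nothing about Eisenstein series beyond the Whittaker functions in their expansions. One may therefore expect Theorem~\ref{thm indep} to remain true when Maass cusp forms are added to the family. This would require an extension of Lemma~\ref{lem linear}(a).

Lemma~\ref{lem Stokes} depends on the identity $(\nabla D)g_P=Rg_P$, which is specific to two factors. At $s=0$, the cocycles of \cite{BCG23} give relations between products of any number of Eisenstein series. We do not know whether those relations have a deformation in $s$ whose only new term is a Maass derivative.

\end{document}
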